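# Symmetry classes of resonant orbits and separatrix splitting in perturbed Rayleigh–Bénard convection at finite amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies which periods, winding numbers and symmetries occur for particle orbits in the Solomon–Gollub model of oscillating convection rolls. Watanabe and Yoshimura showed that an orbit symmetric about both center lines of a cell has odd period $m$ and odd winding number $n$. First, we show that symmetry under the half-turn alone forces this parity. Then, we prove that the separatrices between rolls split for every frequency and every amplitude $0<k|\varepsilon|\le1$, where $k$ is the wave number. The proof uses complex analysis and needs neither a small parameter nor computation. Finally, in the same range we prove the converse of the parity theorem. Once $m/|n|$ exceeds a constant, each of the five possible symmetry classes contains an orbit of minimal period $m$ and clockwise winding number $n\neq0$, unless parity forbids it. The number of doubly symmetric orbits grows at least exponentially along odd periods.

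## 1 Introduction

**Background.** Solomon and Gollub [1988] described particle motion in laterally oscillating convection rolls by a time-periodic Hamiltonian system. Camassa and Wiggins [1991] analyzed its symmetries and lobe dynamics. Their Melnikov function shows that, at a fixed frequency, the separatrices between rolls split for sufficiently small amplitude $\varepsilon$; see Bertozzi [1988] for chaos near such heteroclinic cycles. This argument gives no explicit range of amplitudes. Moreover, the Melnikov function is exponentially small at high frequency, where its justification is delicate; see Baldomá et al. [2012].

Watanabe and Yoshimura [2022] studied the periodic orbits of the model at finite amplitude. Their main theorem says that $m$ and $n$ are odd for every orbit whose path is symmetric about both center lines of a cell. The orbits themselves were found numerically, for $m\le15$. This leaves open which pairs $(m,n)$ occur, and whether there are further restrictions.

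The classical way to find symmetric orbits is to shoot between symmetry lines; see DeVogelaere [1958] and Devaney [1976]. Wilczak and Zgliczyński [2007] combined it with covering relations, which they verified by computer. Kang [2018] proved that a reversible area-preserving annulus map isotopic to the identity has infinitely many symmetric odd-periodic points if it has one odd-periodic point. That result does not prescribe periods or winding numbers. Far from integrability, proofs of chaos in specific forced equations are often computer-assisted, as in Capiński, Llavayol and Passeggi [2026]. For maps that extend to automorphisms of $\mathbb C^2$, Ushiki [1980] excluded saddle connections by complex analysis, and Oliveira [2024] applied this to the standard map. We borrow Ushiki's idea of complexifying a supposed connection. His theorem itself does not apply, because complex solutions of the convection model blow up in finite time.

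**Contributions and organization.** In §2 we show, for every $\varepsilon\ne0$, that half-turn symmetry already forces $m$ and $n$ to be odd. We also show that $n\le0$ and that $|n|/m$ is bounded (Theorem 2.2). In §3 we prove that the separatrices split whenever $0<k|\varepsilon|\le1$, at every frequency (Theorem 3.3). The argument covers general periodic waveforms.

In §4 we prove the main result, Theorem 4.4. For these parameters there is $N_0$ such that parity is the only obstruction when $n\le-1$ and $m\ge N_0|n|$. In particular, a doubly symmetric orbit then exists **if and only if** $m$ and $n$ are odd. For the value $k=\pi$ used by Watanabe and Yoshimura, the range is $0<|\varepsilon|\le1/\pi$. It contains the amplitude $\varepsilon=0.1$ of their study of symmetry. Conclusions and limitations are given in §5.

## 2 The model and symmetries of its periodic orbits

### 2.1 Model of oscillating convection rolls

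**Hamiltonian system.** The model is $\dot x=-\partial_zH$, $\dot z=\partial_xH$ on $\mathbb R\times[0,1]$, where
$$
H=\frac Ak\sin kx\,\sin\pi z+\varepsilon A\cos\omega t\,\cos kx\,\sin\pi z,\qquad A,k,\omega>0,\quad\varepsilon\ne0 .
$$
Put $X=kx$, $Z=\pi z$, $\delta=k\varepsilon$ and $\Omega=\omega/(\pi A)$, and take $\pi At$ as the new time. Then
$$
\dot X=-(\sin X+\delta\cos\Omega t\,\cos X)\cos Z,\qquad
\dot Z=(\cos X-\delta\cos\Omega t\,\sin X)\sin Z. \tag{2.1}
$$
The forcing period is $T=2\pi/\Omega$. The reference cell has center $O=(\pi/2,\pi/2)$. We call $Z=\pi/2$ the *midline*.

**Symmetries.** The system is invariant under $t\mapsto t+T$ and under
$$
\begin{aligned}
S_h&:(X,Z,t)\mapsto(X,\pi-Z,-t), & S_v&:(X,Z,t)\mapsto(\pi-X,Z,T/2-t),\\
S_r&:(X,Z,t)\mapsto(\pi-X,\pi-Z,t+T/2), & S_g&:(X,Z,t)\mapsto(X+\pi,\pi-Z,t).
\end{aligned}
$$
The spatial parts of the first three are the reflections $\sigma_h,\sigma_v$ in the center lines and the half-turn $\sigma_r$ about $O$.

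**New variables.** Set
$$
V=(G,F)=\sin Z\,(\cos X,\sin X),\qquad w=\sin Z\cos Z,\qquad e(t)=(1,-\delta\cos\Omega t).
$$
Direct differentiation gives
$$
\dot Z=e(t)\cdot V,\qquad \dot V=w\,e(t),\qquad V\cdot V=\sin^2Z. \tag{2.2}
$$
In particular, $\dot G=w$ depends only on position.

### 2.2 Restrictions on $n/m$-resonant orbits

An *$n/m$-resonant orbit* is a solution $\gamma=(X,Z)$ in $0<Z<\pi$ that avoids $O$, has minimal period $mT$ with $m\in\mathbb N$, and winds $n$ times about $O$ per period. Counterclockwise winding is positive, and the fraction $n/m$ need not be reduced. Solutions that differ by a time shift in $T\mathbb Z$ count as one orbit.

The maps $\mathrm{id},\sigma_h,\sigma_v,\sigma_r$ form a group with five subgroups. We classify an orbit by the subgroup preserving its path $\gamma(\mathbb R)$.

| Class | Nontrivial symmetries of the path |
|---|---|
| $\mathsf{hv}$ (doubly symmetric) | $\sigma_h,\sigma_v,\sigma_r$ |
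| $\mathsf r$ | $\sigma_r$ only |
| $\mathsf h$ | $\sigma_h$ only |
| $\mathsf v$ | $\sigma_v$ only |
| $\mathsf o$ | none |

Since (2.1) is non-autonomous, we must check that a symmetry of the path is also a symmetry of the motion.

**Lemma 2.1.** *Two periodic solutions in $0<Z<\pi$ with the same path differ by a time shift in $T\mathbb Z$.*

*Proof.* Call them $\gamma_1,\gamma_2$. No solution stays on the midline, since $X$ would then be constant with $\cos X\equiv\delta\cos\Omega t\sin X$. Hence $w\ne0$ at some point $\gamma_1(t_*)$.

Take distinct $t_i\to t_*$ and bounded $s_i$ with $\gamma_2(s_i)=\gamma_1(t_i)$. We may assume $s_i\to s_*$. Since $\dot G_2(s_*)=w\ne0$, the equation $G_2(s(t))=G_1(t)$ has a unique local analytic solution with $s(t_*)=s_*$. It satisfies $s(t_i)=s_i$ for large $i$, so $\gamma_2(s(t))=\gamma_1(t)$ near $t_*$ by analyticity.

Differentiating $G$ along this identity gives $\dot s=1$. Differentiating $F$ then gives $\cos\Omega s(t)=\cos\Omega t$. Thus $s(t)-t\in T\mathbb Z$, and uniqueness of solutions finishes the proof. ∎

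**Theorem 2.2 (Restrictions at every amplitude).** *Let $\delta\neq0$, and let $\gamma$ be an $n/m$-resonant orbit.*

*(a) If its path is invariant under $\sigma_r$, then $m$ and $n$ are odd.*

*(b) In all cases, $0\le-n\le2m\bigl(1+T\sqrt{1+\delta^2}/\pi\bigr)$.*

*Proof.* (a) By $S_r$ and Lemma 2.1, $\sigma_r\gamma(t)=\gamma(t+s)$ with $2s/T$ an odd integer. Then $2s$ is a period, so $m$ divides $2s/T$. Hence $m$ is odd and $s$ is an odd multiple of $mT/2$, which gives
$$
\gamma(t+mT/2)=\sigma_r\gamma(t). \tag{2.3}
$$
The argument of $\gamma-O$ therefore changes by the same odd multiple of $\pi$ on each half period. Thus $n$ is odd.

(b) On the vertical center lines $X=\pi/2+j\pi$ we have
$$
\dot X=-(-1)^j\cos Z. \tag{2.4}
$$
So every crossing of $X=\pi/2$ is clockwise about $O$. Hence $n\le0$, and there are exactly $2|n|$ crossings per period.

Put $R_*=\sqrt{1+\delta^2}$ and $l=1+\lfloor R_*T/\pi\rfloor$. Divide each interval between consecutive zeros of $\cos\Omega t$ into $l$ equal closed pieces. Each is shorter than $\pi/(2R_*)$. As $|\dot X|\le R_*$, we have $F>0$ throughout any piece that contains a crossing. In the time $d\tau=\sin Z\,dt$, equations (2.2) give
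$$
G_{\tau\tau}+G=\delta F\cos\Omega t .
$$
The right side has a strict sign inside such a piece. The Dirichlet Green function of $d^2/d\tau^2+1$ has a strict sign on intervals shorter than $\pi$. So $G$ cannot vanish between two of its zeros in the piece, and the piece contains at most two crossings. A period consists of $2ml$ pieces, whence $|n|\le2ml$. ∎

Part (a) contains the theorem of Watanabe and Yoshimura. After Lemma 2.1, its proof is the familiar argument for half-period symmetries; compare Swift and Wiesenfeld [1984].

## 3 Splitting of separatrices at finite amplitude

In this section we treat the more general system
$$
\dot X=-R(t)\sin(X-\alpha(t))\cos Z,\qquad \dot Z=R(t)\cos(X-\alpha(t))\sin Z. \tag{3.1}
$$
Here $R$ and $\alpha$ are smooth and $T$-periodic, and we assume
$$
R>0,\qquad|\alpha|\le\pi/4,\qquad\alpha\text{ is not constant}. \tag{3.2}
$$
Equations (2.2) hold with $e=R(\cos\alpha,\sin\alpha)$. The model (2.1) has $\tan\alpha=-\delta\cos\Omega t$, so it satisfies (3.2) for $0<|\delta|\le1$. The untruncated stream function $(A/k)\sin(k(x+\varepsilon\cos\omega t))\sin\pi z$ satisfies (3.2) for $0<k|\varepsilon|\le\pi/4$.

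The bound on $\alpha$ makes the kernel $K(t,s)=e(t)\cdot e(s)$ nonnegative. The kernel is also symmetric, periodic, continuous and positive on the diagonal. Therefore
$$
\kappa=\min_t\int_0^TK(t,s)\,ds>0,\qquad
\kappa'=\inf_{\sigma\le s}\Bigl(K(s,\sigma)+\int_\sigma^sK(\tau,\sigma)\,d\tau\Bigr)>0 .
$$
We write $R_*=\max R$.

### 3.1 Structure of the complex unstable manifold

**The saddle on the bottom plate.** On $Z=0$ the interval $I=[-\pi/4,\pi/4]$ is forward invariant. Its period map has derivative $\exp\bigl(-\int_0^TR\cos(X-\alpha)\,dt\bigr)$. The integrand is nonnegative, and it could vanish identically only for constant $\alpha$. So the period map is a contraction of $I$.

Hence exactly one solution $\xi(t)$ stays in $I$ for all $t\in\mathbb R$, and it is $T$-periodic. The point $(\xi(0),0)$ is a saddle of the Poincaré map $P$. Its unstable direction is vertical, with multiplier $e^{\lambda T}>1$.

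**Complex solutions.** The map $P$ is holomorphic near the saddle. By Poincaré's classical parametrization of an unstable curve, there is a unique holomorphic germ $\chi$ with
$$
\chi(0)=(\xi(0),0),\qquad\chi'(0)=(0,1),\qquad P(\chi(\zeta))=\chi(e^{\lambda T}\zeta).
$$
It gives solutions $(X,Z)(t,\zeta)$ for real $t$ and $|\zeta|e^{\lambda t}\le r_0$, with $(X,Z)(t+T,\zeta)=(X,Z)(t,e^{\lambda T}\zeta)$. They satisfy
$$
Z(t,0)=0,\qquad \partial_\zeta Z=e^{\lambda t}\bigl(b(t)+O(|\zeta|e^{\lambda t})\bigr), \tag{3.3}
$$
where $b>0$ is periodic.

By uniqueness of $\chi$, the pair $(Z,V)$ is odd in $\zeta$ and real for real $\zeta$. It is therefore purely imaginary for imaginary $\zeta$. After decreasing $r_0$, integration of (3.3) gives two facts in the region $|\zeta|e^{\lambda t}\le r_0$:

- $|Z|$ is comparable to $|\zeta|e^{\lambda t}$.
- $\operatorname{Re}Z$ and $\operatorname{Im}Z$ have the signs of $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$, respectively.

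We continue $(Z,V)$ in real time as maximal solutions of (2.2) in $\mathbb C^3$, with the dot product taken bilinear. The relation $V\cdot V=\sin^2Z$ persists, and
$$
V(t)=\int_{-\infty}^te(s)w(s)\,ds,\qquad \dot Z(t)=\int_{-\infty}^tK(t,s)w(s)\,ds. \tag{3.4}
$$
Writing $Z=u+iv$, we have
$$
\operatorname{Re}w=\tfrac12\sin2u\cosh2v,\qquad\operatorname{Im}w=\tfrac12\cos2u\sinh2v .
$$

Let $E_t$ be the set of $\zeta$ whose solution exists on $(-\infty,t]$ and satisfies $|u|\le\pi/2$ there. Let $D_t$ be the open set defined in the same way with $|u|<\pi/2$. The next lemma controls the whole past of a solution by its present value.

**Lemma 3.1.** *There are $C,\mu>0$ such that the following hold for all $t$, all $\zeta\in E_t$ and all $s\le t$.*

*(a) If $\operatorname{Re}\zeta>0$, then $u(s)>0$, $\dot u(s)>0$ and $\operatorname{Re}G(s)>|\operatorname{Re}F(s)|$.*

*(b) $|Z(s)|\le C|Z(t)|e^{-\mu(t-s)}$.*

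*Proof.* (a) At very negative times, $u>0$ and $\operatorname{Re}w>0$. As long as $u\ge0$ we have $\operatorname{Re}w\ge0$, so (3.4) gives $\dot u>0$. Thus $u$ cannot return to zero. The last inequality also follows from (3.4), because $\cos\alpha\pm\sin\alpha$ are nonnegative and not identically zero.

(b) By symmetry, assume $\operatorname{Re}\zeta\ge0$ and $\operatorname{Im}\zeta\ge0$. Then $u$ is nonnegative and nondecreasing. Let $t_1\le t$ be the last time at which $u\le\pi/4$.

First consider $s\le t_1$. Either $v\equiv0$, or $v>0$ at very negative times. Since $\operatorname{Im}w\ge0$ as long as $v\ge0$, equation (3.4) shows that $v$ is nonnegative and nondecreasing. For $\rho=u+v$ we have
$$
\operatorname{Re}w+\operatorname{Im}w\ge\max(2u/\pi,\,v)\ge\rho/3 .
$$
Hence $\dot\rho(s)\ge(\kappa/3)\rho(s-T)$. Integrating over one period gives
$$
\rho(s)\ge(1+\kappa T/3)\,\rho(s-2T).
$$
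This proves (b) with $t_1$ in place of $t$.

Now suppose $t_1<t$. On $[t_1,t]$ we have $\cos2u\le0$, so
$$
|\operatorname{Re}V|^2-|\operatorname{Im}V|^2=\operatorname{Re}\sin^2Z=\tfrac12(1-\cos2u\cosh2v)\ge\tfrac12 . \tag{3.5}
$$
Put $J(s)=\int_{-\infty}^s\operatorname{Re}w$. Since $|\operatorname{Re}V|\le R_*J$, we get $J(t_1)\ge1/(\sqrt2R_*)$. By (3.4), $u$ increases by at least $\kappa J(t_1)$ during each full period in $[t_1,t]$. Therefore $t-t_1$ is bounded independently of $t$ and $\zeta$.

Next, (3.4) and Fubini's theorem give
$$
u(s)+\dot u(s)=\int_{-\infty}^s\Bigl(K(s,\sigma)+\int_\sigma^sK(\tau,\sigma)\,d\tau\Bigr)\operatorname{Re}w(\sigma)\,d\sigma\ge\kappa'J(s).
$$
Together with (3.5), this yields on $[t_1,t]$
$$
|\dot v|\le R_*|\operatorname{Im}V|\le R_*^2J\le(R_*^2/\kappa')(u+\dot u).
$$
So the total variation of $Z$ on $[t_1,t]$ is uniformly bounded. As $|Z(t)|\ge\pi/4$, the ratio $|Z(s)|/|Z(t)|$ is uniformly bounded there. Combining the two time ranges proves (b). ∎

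**Lemma 3.2.** *For each $t$, the map $\zeta\mapsto Z(t,\zeta)$ is a biholomorphism from $D_t$ onto the strip $\Pi=\{|\operatorname{Re}Z|<\pi/2\}$. Its inverse $\zeta_t$ and the function $\Phi_t(Z)=V(t,\zeta_t(Z))$ extend holomorphically to a neighborhood of $\overline\Pi$.*

*Proof.* Suppose $\zeta_i\in D_t$ and $Z(t,\zeta_i)$ is bounded. We claim that a subsequence converges to a point of $E_t$. If $|\zeta_i|\to\infty$, define $s_i\to-\infty$ by $|\zeta_i|e^{\lambda s_i}=r_0$. Then $|Z(s_i,\zeta_i)|$ stays away from zero, contrary to Lemma 3.1(b). So we may assume $\zeta_i\to\zeta_*$. Lemma 3.1(b) and (3.4) bound the solutions $(Z,V)$ uniformly on $(-\infty,t]$. Hence the limiting solution exists up to time $t$, and $\zeta_*\in E_t$.

By Lemma 3.1(a) and oddness, a point of $E_t$ lies in $D_t$ exactly when $Z(t,\zeta)\in\Pi$. Thus $Z(t,\cdot):D_t\to\Pi$ is proper. It therefore takes every value equally often, counted with multiplicity. By Lemma 3.1(b) its only zero is $\zeta=0$, which is simple by (3.3). So it is a biholomorphism.

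Now let $\operatorname{Re}Z_*=\pi/2$. The claim provides $\zeta_*\in E_t\cap\overline{D_t}$ with $Z(t,\zeta_*)=Z_*$. Since $\dot u>0$ along this solution, a nearby $\zeta$ belongs to $D_t$ exactly when $\operatorname{Re}Z(t,\zeta)<\pi/2$. If $\partial_\zeta Z(t,\zeta_*)$ vanished, points just to the left of $Z_*$ would have several preimages in $D_t$. So it does not vanish, and the local inverse extends $\zeta_t$ to a disc centered at $Z_*$. These extensions agree on overlaps, since the overlaps meet $\Pi$. Oddness handles the other edge of the strip. ∎

**The real separatrices.** For real $0<Z\le\pi/2$, Lemma 3.1(a) lets us write
$$
\Phi_t(Z)=\sin Z\,\bigl(\cos f(Z,t),\sin f(Z,t)\bigr),\qquad|f|<\pi/4 .
$$
The function $f$ is $T$-periodic in $t$. It is smooth up to $Z=\pi/2$ by the implicit function theorem. Until its first arrival at the midline, the unstable manifold is thus the graph $X=f(Z,t)$. Invariance of this graph means
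$$
\partial_tf+\partial_Z\bigl(R\sin(f-\alpha)\sin Z\bigr)=0. \tag{3.6}
$$
The graph meets the midline at $X=g(t):=f(\pi/2,t)$.

The change $(X,Z,t)\mapsto(X,\pi-Z,-t)$ replaces $e(t)$ by $e(-t)$ and preserves (3.2). Hence there is a saddle on the top plate whose stable manifold, followed backward to the midline, is a graph $V=\widetilde\Phi_t(\pi-Z)$. The function $\widetilde\Phi_t$ has the same analyticity, symmetry and positivity properties as $\Phi_t$. This graph meets the midline at $X=\tilde g(t)$, with $|\tilde g|<\pi/4$.

### 3.2 Splitting for every frequency

**Theorem 3.3 (Splitting).** *Under (3.2), the function $g-\tilde g$ takes both positive and negative values. In particular, the separatrices of (2.1) split and cross for all $A,k,\omega>0$ and $0<k|\varepsilon|\le1$.*

*Proof.* Integrating (3.6) over $0<Z<\pi/2$ and one period gives $\int_0^TR\sin(g-\alpha)\,dt=0$. The same identity holds for $\tilde g$. The sine is strictly increasing on $[-\pi/2,\pi/2]$, so $g-\tilde g$ takes both signs unless it vanishes identically.

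Suppose that $g\equiv\tilde g$, and fix $t$. For real $Z$ slightly greater than $\pi/2$, the solution with parameter $\zeta_t(Z)$ first reached the midline shortly before time $t$. It did so at a point of the stable graph, and it stays on that graph. Hence
$$
\Phi_t(Z)=\widetilde\Phi_t(\pi-Z)
$$
on a real interval. By Lemma 3.2, both sides are holomorphic near the whole line $\operatorname{Re}Z=\pi/2$. They therefore join into one holomorphic function $(G,F)$ on a neighborhood of the strip $0\le\operatorname{Re}Z\le\pi$.

Let $\varphi$ be either $G+F$ or $G-F$. By Lemma 3.1(a), $\operatorname{Re}\varphi\ge0$ in this strip. Since $\Phi_t$ and $\widetilde\Phi_t$ are odd and real, $\operatorname{Re}\varphi$ vanishes on both edges and is even in $v$. Such harmonic functions are classical (see Widder [1961]), and we include the short argument that determines them. Put
$$
a_j(v)=\int_0^\pi\operatorname{Re}\varphi(u+iv)\sin ju\,du .
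$$
Integration by parts gives $a_j''=j^2a_j$, so $a_j(v)=a_j(0)\cosh jv$. The inequality $|\sin ju|\le j\sin u$ gives $|a_j(v)|\le ja_1(v)$. Letting $v\to\infty$ shows that $a_j=0$ for $j\ge2$. Thus $\operatorname{Re}\varphi$ is a multiple of $\sin u\cosh v$. Since $\varphi(0)=0$, the function $\varphi$ is a real multiple of $\sin Z$.

It follows that $f(Z,t)$ is independent of $Z$, for every $t$. Equation (3.6) becomes
$$
\dot f+R\sin(f-\alpha)\cos Z=0\qquad(0<Z<\pi/2).
$$
Hence $\dot f=0$ and $\alpha=f$. So $\alpha$ is constant, which contradicts (3.2). ∎

## 4 Existence of symmetric resonant orbits

We return to (2.1) with $0<|\delta|\le1$. Theorem 3.3 does not assert that the separatrices cross transversally. We therefore use only the stretching of paths, in the spirit of Papini and Zanolin [2004] and Wilczak and Zgliczyński [2007].

### 4.1 Transport between roll boundaries

**Sections on the midline.** The symmetries $S_h$ and $S_g^{-1}S_r$ give $\tilde g(t)=g(-t)$ and $g(t+T/2)=-g(t)$. So $\Delta(t)=g(t)-g(-t)$ is odd and satisfies $\Delta(t+T/2)=-\Delta(t)$. By Theorem 3.3, there is $a\in(0,T/4)$ with $\Delta(a)\ne0$. Fix $\eta\in(0,\pi/8)$ such that
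$$
2\eta\le|\Delta(a)|,\qquad \max|g|+\eta<\pi/4 .
$$
For $j,p\in\mathbb Z$ define
$$
\begin{aligned}
\Sigma_{j,p}&=\{(X,\pi/2,t):|X-j\pi|<\pi/4,\ |t-pT/2|\le a\},\\
B_{j,p}&=\{(X,\pi/2,t)\in\Sigma_{j,p}:|X-j\pi-g(t)|\le\eta\}.
\end{aligned}
$$
The *sides* of the rectangle $B_{j,p}$ are its edges $t=pT/2\pm a$.

Wherever $|X-j\pi|<\pi/4$, the flow crosses the midline transversally, upward for even $j$ and downward for odd $j$. The symmetries permute the sections, sending $(j,p)$ to
$$
S_h:(j,-p),\qquad S_v:(1-j,1-p),\qquad S_r:(1-j,p+1),\qquad S_g:(j+1,p). \tag{4.1}
$$
The maps $S_r$ and $S_g$ also permute the rectangles and their sides.

A *passage $j\to j'$ of duration $d$*, where $j'=j\pm1$, is an orbit arc from $\Sigma_{j,p}$ to $\Sigma_{j',p+d}$ that does not meet the midline in between. By (2.4), it crosses the line $X=(j+j')\pi/2$ exactly once and meets no other vertical center line. Consequently, for a periodic orbit made of passages,
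$$
-n=\text{the number of passages }0\to1\text{ in one period}. \tag{4.2}
$$

**Motion between the separatrices.** Consider the region
$$
Q=\{(X,Z,t):0<Z<\pi/2,\ f(Z,t)<X<\pi+f(Z,-t)\}.
$$
Its left wall is the unstable graph. Its right wall is the image of that graph under $S_gS_h$, so orbits on the right wall descend to the bottom plate.

**Lemma 4.1.** *Every orbit in $Q$ leaves through the midline in finite time. There is $T_1$ such that an orbit which has spent time at least $T_1$ in $Q$ leaves at a point with $|X-g(t)|<\eta$.*

*Proof.* Consider any solution with $0<Z\le\pi/2$ for all $t\le t_0$. Since $\dot G=w\ge0$ and $G$ is bounded, $w$ is integrable. So $V$ has a limit $V_\infty$ as $t\to-\infty$, and $Z=\arcsin|V|$ converges as well. As $\ddot Z$ is bounded, $e\cdot V=\dot Z\to0$. The values of the periodic function $e$ span $\mathbb R^2$, so $V_\infty=0$.

Thus $Z\to0$ and (3.4) holds. This gives $G\ge|F|$, so $X$ stays in $I$ modulo $2\pi$. The only solution on the bottom plate that stays in $I$ for all time is $\xi$. Hence our solution tends backward to the saddle, and it lies on the left wall modulo $2\pi$.

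By symmetry, a solution that stays in the lower half for all future time lies on the right wall modulo $2\pi$. Orbits cannot cross the walls, so the first assertion follows.

If the second assertion failed, there would be exit points with $|X-g(t)|\ge\eta$ and arbitrarily long pasts in $Q$. Take a limit point, with $t$ considered modulo $T$. Its whole past lies in $0<Z\le\pi/2$, so $X=g(t)$ modulo $2\pi$. Since $-\pi/4\le X\le5\pi/4$, we get $X=g(t)$, a contradiction. ∎

On $B_{j,p}$, let $\beta=X-j\pi-g(-t)$ be the signed distance from the stable manifold. Call a path in $B_{j,p}$ *full* if $\beta$ takes both values $\pm\eta$ on it. Every path joining the sides is full, because $\Delta(pT/2\pm a)=\pm(-1)^p\Delta(a)$. The *middle segment* $B_{j,p}\cap\{t=pT/2\}$ is also full, because $\Delta(pT/2)=0$.

**Lemma 4.2.** *There is an odd integer $N\ge3$ with the following properties. Let $j,p\in\mathbb Z$, $j'=j\pm1$ and $d\ge N$ be integers, and put $\tau_*=(2p+d)T/4$.*

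*(a) Every full path in $B_{j,p}$ has a subpath whose first return to the midline is a path in $B_{j',p+d}$ joining its sides.*

*(b) Every full path in $B_{j,p}$ contains a point whose orbit reaches $X=(j+j')\pi/2$ at time $\tau_*$, before returning to the midline.*

*(c) The line $X=(j+j')\pi/2$, $t=\tau_*$, contains a segment whose first arrival at the midline is a path in $B_{j',p+d}$ joining its sides.*

*Proof.* Using $S_r$ and $S_g$, we may assume $j=1$ and $j'=0$. Points of $B_{1,p}$ with $\beta<0$ enter $Q$. Points with $\beta=0$ stay forever on the right wall, where $X>3\pi/4$.

By continuous dependence and periodicity, there is $\eta_0\in(0,\eta]$ such that points with $-\eta_0\le\beta<0$ spend time at least $T_1$ in $Q$. By Lemma 4.1 they leave with $|X-g(t)|<\eta$, hence transversally. Their exit time $t'$ and their time $\tau<t'$ of crossing $X=\pi/2$ are therefore continuous. Both tend to infinity as $\beta\to0$. By compactness, the flight time is at most some $T_2$ when $\beta=-\eta_0$.

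A full path contains an arc along which $\beta$ goes from $-\eta_0$ to $0$, staying in $[-\eta_0,0)$ before the endpoint. Along this arc, $\tau$ and $t'$ start at or below $pT/2+a+T_2$ and tend to infinity. The intermediate value theorem gives (a) and (b) whenever $dT/4\ge a+T_2$.

For (c), start from the points $(\pi/2,Z_0,\tau_*)$ with $0<Z_0\le Z_1$. Since $\dot Z\le R_*Z$, their flight time exceeds $T_1$ if $Z_1$ is small, and it tends to infinity as $Z_0\to0$. Enlarge $T_2$ so that it bounds the flight time at $Z_0=Z_1$ for all starting times. The same argument then applies. Any odd $N\ge\max\{3,\,4(a+T_2)/T\}$ works. ∎

**A fixed point theorem.** We use the following result of Papini and Zanolin [2004]; see also Pireddu [2009, Theorem 1.1.3]. Let $B$ be a topological rectangle with two distinguished opposite sides. Let $\mathcal K\subset B$ be compact and let $\Psi:\mathcal K\to B$ be continuous. Suppose that every path in $B$ joining the sides has a subpath in $\mathcal K$ whose image joins the sides. Then $\Psi$ has a fixed point in $\mathcal K$.

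**Lemma 4.3.** *Let $(j_i,p_i)$, $0\le i\le l$, with $l\geq1$, satisfy $|j_{i+1}-j_i|=1$ and $p_{i+1}-p_i\ge N$. Let $S$ belong to the group generated by $S_r$ and $S_g$, and suppose $S(B_{j_0,p_0})=B_{j_l,p_l}$. Then some $S$-invariant orbit meets the midline successively in $B_{j_0,p_0},\dots,B_{j_l,p_l}$.*

*Proof.* The subpaths in Lemma 4.2(a) lie in the set of points with $0<(j'-j)\beta\le\eta_0$ whose first return is in $B_{j',p+d}$. The return map is continuous on this set. The set is compact, because the return time diverges as $\beta\to0$. Compose the $l$ return maps with $S^{-1}$. By Lemma 4.2(a), the fixed point theorem applies to this composition. ∎

The group in this lemma contains the time shift $S_r^2:t\mapsto t+T$.

### 4.2 Symmetry classes of $n/m$-resonant orbits

**Theorem 4.4 (Parity is the only obstruction).** *Let $A,k,\omega>0$ and $0<k|\varepsilon|\le1$. There is $N_0$, depending on these parameters, such that the following hold for all integers $n\le-1$ and $m\ge N_0|n|$.*

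*(a) Each of the classes $\mathsf{hv}$ and $\mathsf r$ contains an $n/m$-resonant orbit if and only if $m$ and $n$ are both odd.*

*(b) Each of the classes $\mathsf h$, $\mathsf v$ and $\mathsf o$ contains an $n/m$-resonant orbit, whatever the parities.*

*(c) If $m$ and $n$ are odd, the number of doubly symmetric $n/m$-resonant orbits is at least*
$$
2\left(\frac{3m}{4|n|}\right)^{(|n|-1)/2}.
$$

*Proof.* Necessity in (a) is Theorem 2.2(a). For existence, put $N_0=4N$ and $\nu=|n|$.

*Choice of passages.* The table prescribes the durations of the passages in one period. They add up to $2m$. The index $j$ alternates $0,1,0,1,\dots$ unless stated otherwise, and $N^{[i]}$ denotes $i$ copies of $N$. In the first three rows, $m$ and $\nu$ are odd. In the first row, $l=(\nu-1)/2$ and $d_1,\dots,d_l$ are arbitrary integers in $[N,m/\nu)$.

| Class | Durations | $L$ |
|---|---|---|
| $\mathsf{hv}$ | $(d_1,\dots,d_l,L,d_l,\dots,d_1)$ twice | $m-2\sum d_i$ |
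| $\mathsf r$, $\nu\ge3$ | $(L,N+1,N^{[\nu-2]})$ twice | $m-(\nu-1)N-1$ |
| $\mathsf r$, $\nu=1$ | $(L,N+1,N)$ twice, with $j=0,1,2,1,0,-1,0$ | $m-2N-1$ |
| $\mathsf h$, $\nu\ge2$ | $(N^{[\nu-1]},L,L,N^{[\nu-1]})$ | $m-(\nu-1)N$ |
| $\mathsf h$, $\nu=1$ | $(L,N,N,L)$, with $j=0,1,2,1,0$ | $m-N$ |
| $\mathsf v$ | $(L,N^{[2\nu-1]})$ | $2m-(2\nu-1)N$ |
| $\mathsf o$ | $(L,N+1,N^{[2\nu-2]})$ | $2m-(2\nu-1)N-1$ |

Since $m\ge4N\nu$ and $N\ge3$, all durations are at least $N$. In each row, $L$ is strictly larger than every other value that occurs.

*Construction.* Uniqueness of solutions gives two reflection principles. An orbit on the midline at a time $\tau\in(T/2)\mathbb Z$ satisfies $\gamma(2\tau-t)=\sigma_h\gamma(t)$. An orbit on $X=\pi/2$ at an odd multiple $\tau$ of $T/4$ satisfies $\gamma(2\tau-t)=\sigma_v\gamma(t)$.

- **Class $\mathsf{hv}$.** Start from the middle segment of $B_{0,p_0}$, where $p_0\in\{0,1\}$. Apply Lemma 4.2(a) with $d_1,\dots,d_l$, and then Lemma 4.2(b) with $d=L$. The resulting orbit is on the midline at time $p_0T/2$. It is on $X=\pi/2$ at time $(2p_0+m)T/4$, an odd multiple of $T/4$. The two reflections compose to give (2.3).

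- **Class $\mathsf h$.** Start from the middle segment of $B_{0,0}$ and apply Lemma 4.2(a) along the first half of the list. The final path contains a point with $t=mT/2$. Its orbit is on the midline at times $0$ and $mT/2$. The two reflections compose to the time shift $mT$.

- **Class $\mathsf v$.** Here $L$ is odd. Start with Lemma 4.2(c) for $(j,j',p,d)=(0,1,0,L)$. Apply part (a) $\nu-1$ times and part (b) once, all with $d=N$. The resulting orbit is on $X=\pi/2$ at times $LT/4$ and $(L+2m)T/4$. Again the reflections compose to the shift $mT$.

- **Class $\mathsf r$.** The first half of the list leads from $B_{0,0}$ to $B_{1,m}$. Apply Lemma 4.3 with $S=S_r^m$.

- **Class $\mathsf o$.** The list leads from $B_{0,0}$ to $B_{0,2m}$. Apply Lemma 4.3 with $S=S_r^{2m}$.

In each case the orbit has period $mT$, and by (4.1) it consists of the listed passages.

*Period and winding number.* These orbits meet the midline only in the sections $\Sigma_{j,p}$, so they avoid $O$. Each row has $\nu$ passages $0\to1$, so the winding number is $n$ by (4.2). Exactly one of these passages has duration $L$. Hence the period $mT$ is minimal.

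*Absence of further symmetry.* By Lemma 2.1, a symmetry of the path acts on the passages through (4.1) and a time shift in $T\mathbb Z$. It preserves durations.

- In the rows $\mathsf r$, every passage of duration $L$ is preceded by duration $N$ and followed by $N+1$. This excludes $\sigma_h$ and $\sigma_v$, which reverse time.
- In the rows $\mathsf h$, the two passages of duration $L$ are cyclically consecutive. Their starting indices $p$ differ by $\pm L\not\equiv m\pmod{2m}$. By (2.3) this excludes $\sigma_r$, and hence also $\sigma_v$.
- In the rows $\mathsf v$ and $\mathsf o$, all passages of duration $L$ go from $0$ to $1$. Either $\sigma_h$ or $\sigma_r$ would produce one from $1$ to $0$, so both are excluded.
- In the row $\mathsf o$, $L$ is even and these passages start at even $p$. By (4.1), $\sigma_v$ would produce one starting at odd $p$, so it is excluded too.

This proves (a) and (b).

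*Counting.* An orbit of the first row determines $d_1,\dots,d_l$. It also determines $p_0$ modulo $2$, through the section with $j=0$ that lies midway between two passages of duration $L$. There are two choices of $p_0$, and at least $m/\nu-N\ge3m/(4\nu)$ choices of each $d_i$. This proves (c). ∎

**Remark 4.5.** By Theorem 2.2(b), positive $n$ cannot occur and some lower bound on $m/|n|$ is necessary. So the hypothesis $m\ge N_0|n|$ is optimal up to the value of the constant.

The class $\mathsf r$ is not distinguished by Watanabe and Yoshimura [2022], who state that a path symmetric about neither center line has three further mirror images. Orbits of class $\mathsf r$ come only in pairs, and Theorem 4.4 shows that they exist. Their corollary for even $m$ or $n$ is unaffected, by Theorem 2.2(a).

**Corollary 4.6.** *Let $A,k,\omega>0$ and $0<k|\varepsilon|\le1$.*

*(a) For every odd $m\ge N_0$, there are at least $2\cdot3^{m/N_0-3}$ doubly symmetric orbits of minimal period $mT$.*

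*(b) For all integers $l\ne0$ and $m\ge N|l|$, some solution satisfies $X(t+mT)=X(t)+2\pi l$ and $Z(t+mT)=Z(t)$.*

*(c) The Poincaré map on $(\mathbb R/2\pi\mathbb Z)\times[0,\pi]$ has topological entropy at least $(2\log2)/N$.*

*Proof.* (a) Apply Theorem 4.4(c) with $|n|$ the largest odd integer not exceeding $m/N_0$. Then $3m/(4|n|)\ge3N\ge9$ and $|n|>m/N_0-2$.

(b) Apply Lemma 4.3 with $S=S_g^{2l}S_r^{2m}$ to $2|l|$ passages in one direction whose durations add up to $2m$.

(c) Starting from the middle segment of $B_{0,0}$, Lemma 4.2(a) realizes all $2^l$ sequences of $l$ left or right passages of duration $N$. The $X$-coordinates of two such orbits initially differ by at most $2\eta<\pi/4$. Consider the first passage in which they take opposite directions. When one of them completes it, their $X$-coordinates differ by more than $\pi/4$. So the difference equals $\pi/4$ at some time before $lNT/2+a$. Letting $l\to\infty$ gives entropy at least $(2\log2)/(NT)$ for the flow, and $T$ times this for the Poincaré map. ∎

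## 5 Conclusions

We have obtained the following results for the perturbed Hamiltonian model of Rayleigh–Bénard convection.

- At every nonzero amplitude, half-turn symmetry of a periodic path forces odd period and odd winding number. Winding about the reference cell is always clockwise, and $|n|/m$ is bounded.
- For $0<k|\varepsilon|\le1$ and every frequency, the separatrices between rolls split. The Poincaré map has positive topological entropy, and particles drift across the rolls at all sufficiently small rational rates.
- In the same range, the parity rule is necessary and sufficient for $n\le-1$ and $m\ge N_0|n|$. All five symmetry classes occur, and the number of doubly symmetric orbits grows at least exponentially along odd periods.

The constant $N_0$ is not explicit, so the theorem does not certify particular short orbits found numerically. It also says nothing about their stability. For $k|\varepsilon|>1$ the kernel $K$ changes sign, and we do not know whether Theorems 3.3 and 4.4 extend to that range.
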